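\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, natbib}
\usepackage[margin = 1.1in]{geometry}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\scF}{\mathcal{F}}
\newcommand{\scG}{\mathcal{G}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\scC}{\mathcal{C}}
\newcommand{\scH}{\mathcal{H}}

\title{Posterior Convergence Rates of Dirichlet Diffusion Trees:\\ Adaptation and Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Posterior convergence rates are derived for density estimation in $\real^d$ with Neal's Dirichlet diffusion tree prior. With divergence function $c/(1-t)$, $c>d/2$, the posterior attains the minimax rate $n^{-\beta/(2\beta+d)}$, up to logarithmic factors, for every smoothness level $\beta\le c$. A matching lower bound shows that the rate stays at $n^{-c/(2c+d)}$ for all smoother densities. A hyperprior on $c$ that has unbounded support and stays away from $d/2$ gives adaptation to every smoothness level. The results concern the ordinary posterior, with no truncation of the tree, added noise or tempering.
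\end{abstract}

\section{Introduction}

The frequentist behavior of Bayesian density estimators is now well understood for several families of priors. Location mixtures of normals adapt to every H\"older class, both with a prior on the number of components \citep{kruijer10} and with a Dirichlet process mixing measure \citep{shen13}. Rates are also available for P\'olya trees and optional P\'olya trees, which are built on fixed dyadic partitions \citep{castillo17, castillo22}.

The Dirichlet diffusion tree of \citet{neal01, neal03} is a standard alternative to these priors. It generates observations as the end points of Brownian paths that branch along a random tree. It thus produces clusters within clusters at all scales, and needs neither a bandwidth nor a partition of the sample space. Neal studied the regularity of the resulting random distributions by simulation. Extensions, algorithms and empirical comparisons are given by \citet{knowles11}. Whether the posterior recovers a given true density has remained open: to our knowledge, not even consistency has been established.

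There are two obstacles. The first concerns the sieve required by the general theory of \citet{ghosal00}. For a Dirichlet process mixture one keeps finitely many atoms and shows that the rest have little mass \citep{tokdar11, shen13}. Here every retained atom carries an infinite random tree of its own. The prior can produce many narrow clusters with independent rough shapes, and describing these shapes accurately takes far more parameters than there are clusters. Priors with heavy tails raise a similar difficulty, which is often avoided by tempering the likelihood \citep{agapiou24}. Some argument is needed, since prior mass alone does not imply consistency \citep{barron99}. The second obstacle is that draws from the prior are rough. The fluctuations that one part of the tree creates must be cancelled by other parts, using only positive weights.

This article overcomes both. We truncate the tree at a depth that varies with location, and show that if many locations need further refinement, then the random density is far from the truth in a way that the data can detect. Prior thickness is obtained by a feedback construction that corrects the fluctuations one scale at a time. The outcome is an exact description, up to logarithms, of the role of the divergence parameter $c$: it is the largest smoothness level to which the prior adapts. A hyperprior removes this limit.

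We treat the range $c>d/2$, in which the prior produces square integrable densities, and we keep the diffusion variance fixed. Smaller values of $c$ and other divergence functions are not covered, and no attempt is made to optimize powers of $\log n$.

\section{The Dirichlet diffusion tree prior}
\label{model}

Let $\phi_v$ be the normal density on $\real^d$ with mean zero and covariance $vI$. Put $a(t)=c/(1-t)$. Particles $1,2,\dots$ start together at the origin at time $0$. Particles in the same group follow a common standard Brownian motion, and different groups move independently. Among any finite set of particles, a group splits into two specified subgroups of sizes $k$ and $k'$ at rate
\begin{equation}
\label{rate}
a(t)\,\frac{(k-1)!\,(k'-1)!}{(k+k'-1)!}.
\end{equation}
A group of size $k$ therefore splits at total rate $a(t)\sum_{j<k}1/j$. The positions at time $1$ are exchangeable, and the prior is the law of their directing measure $F$. This is the symmetric form of Neal's sequential description \citep[see][]{knowles11}. Any other fixed diffusion variance reduces to this case by rescaling the data.

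It is useful to have a second description. After a time change the groups form a homogeneous fragmentation \citep[Chapter 3]{bertoin06}, namely that of the critical beta-splitting tree \citep{aldous24}. At time $t<1$ the groups, now called \emph{fragments}, have asymptotic frequencies, or masses, $m_i$ with $\sum_i m_i=1$, and positions $x_i$. A fragment of mass $m$ splits into masses $my$ and $m(1-y)$ at rate
\begin{equation}
\label{disloc}
a(t)\,\frac{dy}{y(1-y)},\qquad 0<y\le 1/2.
\end{equation}
We call the history of the splits the \emph{genealogy}. Let $\scF_t$ be generated by $c$ and the history of masses and positions up to time $t$, without particle labels. Given $\scF_t$, the particles belong to the fragments independently, with probabilities $m_i$. Two given particles are still together at time $t$ with probability $(1-t)^c$.

The parameter $c$ is assigned a prior $\pi$ on $[c_0,\infty)$, where $c_0>d/2$. A point mass is allowed. Write $\Pi$ for the joint law of $c$ and the tree. By Lemma \ref{moments} in the Appendix, $F$ has a density $f$, which is the limit of the martingale
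$$f^{(t)}=\sum_i m_i\,\phi_{1-t}(\cdot-x_i).$$
The form of $a(t)$ makes the tree self-similar. For a stopping time $T<1$ and $r=(1-T)^{1/2}$,
\begin{equation}
\label{branch}
f=\sum_i m_if_i,\qquad f_i(x)=r^{-d}f_i'\{(x-x_i)/r\},
\end{equation}
where the sum is over the fragments at time $T$ and, given $\scF_T$, the $f_i'$ are independent copies of $f$ with the same $c$. We write $F_i$ for the measure with density $f_i$.

\section{Convergence rates, adaptation and saturation}
\label{results}

Let $X_1,\dots,X_n$ be independent observations from a distribution $P_0$ with density $p_0$. The posterior is
$$\Pi(E\mid X_1,\dots,X_n)=\frac{1}{\mathfrak m_n}\int_E\prod_{j=1}^nf(X_j)\,d\Pi,\qquad \mathfrak m_n=\int\prod_{j=1}^nf(X_j)\,d\Pi.$$
For $\beta>0$, let $\scH^\beta$ be the class of positive densities $p_0$ such that, for some $L\ge1$,
\begin{equation}
\label{class}
\|\log p_0\|_{C^\beta(\{|x|\le R\})}\le LR^L\ \text{ for all }R\ge1,\qquad p_0(x)\le L\exp(-|x|^{1/L}).
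\end{equation}
Here $C^\beta$ is the usual H\"older norm, involving $\lceil\beta\rceil-1$ derivatives. These conditions are of the type used by \citet{kruijer10}. The classes decrease with $\beta$, and finite mixtures of normals belong to all of them. The usual local perturbations of a normal density show that, for large fixed $L$, no estimator has $L_1$ risk of smaller order than $n^{-\beta/(2\beta+d)}$ uniformly over \eqref{class}.

\begin{theorem}
\label{upper}
If $p_0\in\scH^\beta$ and $\pi([\beta,\infty))>0$, then for some $A<\infty$,
$$\Pi\big(\|f-p_0\|_1>n^{-\beta/(2\beta+d)}(\log n)^A\mid X_1,\dots,X_n\big)\to0\quad\text{in probability.}$$
\end{theorem}

\begin{theorem}
\label{lower}
If $c>d/2$ is fixed and $p_0\in\scH^c$, then for some $A<\infty$,
$$\Pi\big(\|f-p_0\|_1<n^{-c/(2c+d)}(\log n)^{-A}\mid X_1,\dots,X_n\big)\to0\quad\text{in probability.}$$
\end{theorem}

With $c$ fixed, the prior therefore adapts to all $\beta\le c$. At every smoother density, including its own mean $\phi_1$, the exact rate is $n^{-c/(2c+d)}$ up to logarithms. With a gamma or log-normal hyperprior restricted to $[c_0,\infty)$, Theorem \ref{upper} applies to all $\beta>0$ at once.

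\begin{remark}
The Fourier transform of $f$ satisfies $\E|\hat f(\xi)|^2=\int_0^1cv^{c-1}e^{-v|\xi|^2}dv\asymp|\xi|^{-2c}$, which corresponds to Sobolev regularity $c-d/2$. The posterior gains a further $d/2$ because the tree can split early into many branches whose fluctuations average out. Gaussian priors with an estimated scale also adapt over a limited range beyond their own regularity \citep{szabo13}.
\end{remark}

Throughout, $\ell=\lceil\log n\rceil$ and $n$ is large. The letters $C$ and $\kappa$ denote large and small positive constants that may change from line to line and do not depend on $n$. Section \ref{thick} proves the following bound.

\begin{proposition}
\label{evidence}
Under the conditions of Theorem \ref{upper} there is a $q_0$ such that, with $N=\lceil n^{d/(2\beta+d)}\ell^{q_0}\rceil$, we have $\mathfrak m_n\ge e^{-N}\prod_jp_0(X_j)$ with probability tending to one.
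\end{proposition}

We fix this $N$ and use it through a standard argument \citep{barron99, ghosal00}.

\begin{lemma}
\label{tool}
Under the conditions of Theorem \ref{upper}, the following events have posterior probability tending to zero in probability:
\begin{enumerate}
\item any event $E_n$ with $\Pi(E_n)\le e^{-2N}$;
\item the event $\max_{U\in\scA_n}|F(U)-P_0(U)|>4(D/n)^{1/2}$, where $\scA_n$ is a nonrandom class of at most $e^D$ Borel sets and $D\ge N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a test $\varphi$ and an event $E$, the expectation of $(1-\varphi)\Pi(E\mid X_1,\dots,X_n)$ on the event of Proposition \ref{evidence} is at most $e^N\int_EF^n(1-\varphi)\,d\Pi$. For the first claim take $\varphi=0$. For the second, reject when the empirical measure differs from $P_0$ by more than $2(D/n)^{1/2}$ on some member of $\scA_n$. By Hoeffding's inequality both error probabilities are at most $2e^{-7D}$.
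\end{proof}

Call an event \emph{negligible} if its prior probability is at most $e^{-\kappa N\ell}$. Part 1 applies to unions of $O(\ell)$ such events.

\section{Sieve construction}
\label{sieve}

All constants in this section are uniform in $c\ge c_0$. At a time $T$, a \emph{cube} is a cell of the grid of mesh $(1-T)^{1/2}$. For a cube $Q$, let $Q^+$ be the next cube in the direction of the first coordinate, and put
$$s(Q)^2=\sum_{i:\,x_i\in Q}m_i^2 .$$
\emph{Level} $l$ refers to the time $t_l=1-v_l$, where $v_l=2^{-l}$. Cubes of level $l$ have side $r_l=v_l^{1/2}$. The last level used is $l_*=8\lceil\log_2n\rceil$, so that $r_{l_*}\le n^{-4}$.

\subsection{The basic estimates}

The fragments in $Q$ will go on to create fluctuations of $L_1$ size about $s(Q)/\sqrt c$. Our first estimate says that such fluctuations are unlikely to be absent from many cubes at once.

\begin{proposition}
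\label{anti}
Let $T<1$ be a stopping time, $\lambda\ge n^{-2}$ and $J\ge1$. On the event that at least $J\ell^2$ cubes at time $T$ have $s(Q)\ge\lambda\sqrt c$, there is an $\scF_T$-measurable family $\scC$ of $J$ such cubes for which
$$\Pi\Big(\sum_{Q\in\scC}|F(Q^+)-P_0(Q^+)|\le\kappa J\lambda\ \Big|\ \scF_T\Big)\le2e^{-\kappa J}.$$
\end{proposition}

\begin{proof}
The values $s(Q)$ in question fall into $O(\ell)$ dyadic ranges. So there are a $\lambda'\ge\lambda$ and a family $\scC$ of $J$ cubes with $\lambda'\le s(Q)/\sqrt c\le2\lambda'$. Condition on $\scF_T$ and on the $f_i$ of all fragments outside these cubes. Let $Y$ be the sum in the statement.

For $Q\in\scC$ put $S_Q=\sum_{x_i\in Q}m_i\{F_i(Q^+)-\E F_i(Q^+)\}$. Lemma \ref{moments} gives $\E S_Q^2\ge\kappa s(Q)^2/c$ and $\E S_Q^4\le Cs(Q)^4/c^2$. Hence $\E|S_Q|\ge(\E S_Q^2)^{3/2}(\E S_Q^4)^{-1/2}\ge\kappa\lambda'$. Since $S_Q$ is centered, $\E|y+S_Q|\ge\E|S_Q|/2$ for every real $y$. The rest of $F(Q^+)$ is independent of $S_Q$, and so $\E Y\ge\kappa J\lambda'$.

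Now $Y$ is the $\ell_1$ norm of a fixed vector in $\real^\scC$ plus a sum of independent centered vectors, one for each fragment in the chosen cubes. The vector of fragment $i$ has norm at most $m_i\|f_i-\E f_i\|_1$. For these fragments $\sum m_i^2\le4Jc\lambda'^2$ and $\max m_i\le2\sqrt c\lambda'$. By Lemmas \ref{moments} and \ref{yur}, $|Y-\E Y|\le C\lambda'(\sqrt{Jx}+x)$ with probability at least $1-2e^{-x}$. Take $x$ to be a small multiple of $J$.
\end{proof}

The second estimate says that descendants stay close to their ancestors, apart from a limited number of exceptional clusters and a small remaining mass.

\begin{proposition}
\label{local}
Let $l\ge1$, $J\ge1$, and let $S$ be an $\scF_{t_{l-1}}$-measurable set of fragments of level $l-1$. The following holds outside an event of probability $e^{-J}$. If $S$ lies in at most $J$ cubes of level $l-1$, then some $CJ\ell^d$ cubes of level $l$ contain all the level $l$ descendants of $S$, except for a total mass of at most $1/n$.
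\end{proposition}

\begin{proof}
Let $E$ be the event that the assertion fails, let $U$ be the union of the cubes occupied by $S$, and put $r=r_l$. The $\ell r$-neighborhood of $U$ and of any $J$ points is covered by $CJ\ell^d$ cubes of level $l$. On $E$, the descendants outside such a neighborhood therefore have mass more than $1/n$.

Let $E'$ be the event that particles $1,\dots,J$ all belong to $S$ at time $t_{l-1}$, and that at time $t_l$ they are more than $\ell r$ away from $U$ and from each other. Sampling the particles one at a time given $\scF_{t_l}$ shows that $\Pi(E')\ge n^{-J}\Pi(E)$.

Now condition on the past up to $t_{l-1}$ and on the genealogy of these $J$ particles during $[t_{l-1},t_l]$, an interval of length $r^2$. This genealogy is a forest with at most $2J$ edges. If edge $e$ has duration $\tau_e$ and displacement $\Delta_e$, then $\sum_e|\Delta_e|^2/\tau_e$ is chi-squared with at most $2dJ$ degrees of freedom. It is the total energy $\int|\dot x|^2dt$ of the forest when each edge is traversed at constant velocity. On $E'$, the open balls of radius $\ell r/2$ around the $J$ end points are disjoint, and each path starts outside its own ball. The final part of each path, inside its ball, has energy at least $\ell^2/4$ by the Cauchy--Schwarz inequality. These parts are disjoint. Hence $\Pi(E')\le2^{dJ}e^{-J\ell^2/16}$, and $\Pi(E)\le(2^dne^{-\ell^2/16})^J\le e^{-J}$.
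\end{proof}

Call the tree \emph{tame} if, at every level $l\le l_*$, the fragments outside $\{|x|\le n\}$ have total mass at most $n^{-3}$, and if at level $l_*$ we have $\sum_im_iF_i(\{x:|x-x_i|>n^{-2}\})\le n^{-3}$. Each of these masses has expectation at most $e^{-\kappa n^2}$, so failure to be tame is negligible.

Suppose that, in a tame tree, a set of level $l_*$ fragments of total mass $\mu_0$ lies in $J\le n$ cubes of that level. Cover the $n^{-2}$-neighborhood of the cubes that meet $\{|x|\le n\}$ by cubes of level $4\lfloor\log_2n\rfloor$, whose side is between $n^{-2}$ and $4n^{-2}$. Since $p_0$ is bounded, we obtain a union $U$ of at most $5^dJ$ cubes, each meeting $\{|x|\le2n\}$, with
\begin{equation}
\label{spike}
F(U)-P_0(U)\ge\mu_0-C/n.
\end{equation}

\subsection{The sieve for Theorem \ref{upper}}

Let $\mathcal Q_n$ be the set of mixtures $\sum_im_i\phi_{v_{l(i)}}(\cdot-x_i)$ of total mass at most one, with $l(i)\le l_*$, such that for each $l$ the atoms with $l(i)=l$ lie in at most $N\ell^{d+4}$ cubes of level $l$ that meet $\{|x|\le n\}$. By Lemma \ref{match}, each such mixture is within $C/n$ in $L_1$ of one with at most $CN\ell^{2d+5}$ atoms. As in the entropy bound of \citet{tokdar11}, we then round the locations to a grid of mesh $r_{l_*}/n$ and the weights to multiples of $n^{-3}$. Each atom has at most $n^C$ possible descriptions. Thus $\mathcal Q_n$ has a $(C/n)$-net $\mathcal N_n$ in $L_1$ with $\log|\mathcal N_n|\le CN\ell^{2d+6}$.

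Let $\scA_n$ consist of the sets $\{g>p_0\}$, $g\in\mathcal N_n$, which go back to \citet{yatracos85}, together with all unions of at most $N\ell^4$ cubes that have level at most $l_*$ and meet $\{|x|\le2n\}$. Then $\log|\scA_n|\le D:=N\ell^{2d+7}$. Put
$$\epsilon=(D/n)^{1/2},\qquad\lambda=\epsilon/N .$$
Note that $\lambda\ge n^{-2}$.

\begin{proof}[Proof of Theorem \ref{upper}]
By Lemma \ref{tool} we may assume that the tree is tame and that
\begin{equation}
\label{weak}
\max_{U\in\scA_n}|F(U)-P_0(U)|\le4\epsilon,
\end{equation}
and we may discard $O(\ell)$ negligible events.

Call a cube \emph{heavy} if $s(Q)\ge\lambda\sqrt c$. By tameness, heavy cubes of level at most $l_*$ meet $\{|x|\le n\}$. Suppose such a level has at least $N\ell^3$ heavy cubes. Proposition \ref{anti} with $J=N\ell$ shows that, outside a negligible event, $\sum_{Q\in\scC}|F(Q^+)-P_0(Q^+)|>\kappa\ell\epsilon$. But this sum is at most $8\epsilon$ by \eqref{weak}, applied separately to the positive and the negative terms. So we may assume that every level $l\le l_*$ has fewer than $N\ell^3$ heavy cubes.

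Follow each line of descent through the levels $0,1,\dots,l_*$, and \emph{release} it at the first level at which its fragment is not in a heavy cube. The mass that is never released lies in heavy cubes of level $l_*$. It is at most $C\epsilon$ by \eqref{spike} and \eqref{weak}.

Put $J=N\ell^{d+4}$. Among the cubes of level $l$ that meet $\{|x|\le n\}$, choose $J$ that carry the most mass released at that level. Let $R_l$ be the set of fragments released at level $l$ in these cubes. It is $\scF_{t_l}$-measurable. For $l\ge1$, all fragments released at level $l$ descend from fragments in heavy cubes of level $l-1$. By Proposition \ref{local} and tameness, the mass released at level $l$ but not in $R_l$ is at most $2/n$, outside a negligible event.

Condition on $\scF_{t_l}$ and consider
$$\Delta_l=\sum_{i\in R_l}m_i\{f_i-\phi_{v_l}(\cdot-x_i)\}.$$
The terms are independent and centered. By Lemma \ref{moments}, the terms from a cube $Q$ with corner $x_Q$ have total variance at most $Cc^{-1}s(Q)^2r_l^{-2d}\phi_3\{(x-x_Q)/r_l\}$ at the point $x$. Taking square roots and integrating, their sum has expected $L_1$ norm at most $Cs(Q)/\sqrt c\le C\lambda$, because $Q$ is not heavy. Hence $\E\|\Delta_l\|_1\le CJ\lambda$. Also $\sum_{R_l}m_i^2\le Jc\lambda^2$ and $\max_{R_l}m_i\le\lambda\sqrt c$. Lemmas \ref{moments} and \ref{yur}, with $x=J$, give $\|\Delta_l\|_1\le CJ\lambda$ outside a negligible event.

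The mixture $\sum_l\sum_{i\in R_l}m_i\phi_{v_l}(\cdot-x_i)$ belongs to $\mathcal Q_n$. Adding up the errors, some $g\in\mathcal N_n$ satisfies
$$\|f-g\|_1\le C(\ell J\lambda+\epsilon+\ell/n)\le C\ell^{d+5}\epsilon .$$
With $U=\{g>p_0\}$ we have $\|g-p_0\|_1\le\|g-f\|_1+2|F(U)-P_0(U)|$. By \eqref{weak}, $\|f-p_0\|_1\le C\ell^{d+5}\epsilon$, which is the asserted rate.
\end{proof}

\section{Prior thickness}
\label{thick}

This section proves Proposition \ref{evidence}. Fix $c_1$ with $\pi([\beta,c_1])>0$. We restrict attention to $c\in[\max(\beta,c_0),c_1]$, and constants are uniform over this range.

A tree \emph{started at $(l,z)$} is a tree of unit mass that starts from the point $z$ at time $t_l$. Call it \emph{regular} if its fragment masses satisfy
\begin{equation}
\label{regular}
\sum_im_i^2\le2\{(1-t)/v_l\}^c\qquad\text{at all times }t\in[t_l,1).
\end{equation}
This has probability at least $1/2$ by Lemma \ref{mart} and the maximal inequality. It depends only on the genealogy. Conditioning on it therefore leaves the motions Brownian, and the mean density is still $\phi_{v_l}(\cdot-z)$.

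\subsection{Embedding a finite mixture of trees}

The marginal likelihood dominates that of a mixture of regular trees, even when the weights are chosen after the trees have been seen.

\begin{lemma}
\label{embed}
Let $1\le H\le n$, $R\ge1$ and $1\le l(1),\dots,l(H)\le C\ell$. Let $f_1,\dots,f_H$ be the densities of independent trees, conditioned to be regular, where the $h$-th is started at level $l(h)$ from a uniform point of $\{|z|\le R\}$. Given $c$, the joint density of the final positions of $n$ particles is, at almost every $(y_1,\dots,y_n)$, at least
$$e^{-CH(\ell^2+R^2)}\ \E\sup_w\prod_{j=1}^n\sum_{h=1}^Hw_hf_h(y_j),$$
where $w$ ranges over probability vectors.
\end{lemma}

\begin{proof}
Fix an allocation $\sigma:\{1,\dots,n\}\to\{1,\dots,H\}$, with class sizes $n_h$. Consider the event that the groups at time $1/4$ are exactly the nonempty classes, and that class $h$ does not split before $t_{l(h)}\ge1/2$. One way for this to happen is that the classes split off one at a time, in successive time intervals of length $1/(4H)$. The factorials in \eqref{rate} then telescope. The total splitting rate is at most $H(1+\ell)a(t)$, and $\int_0^{t_{l(h)}}a(t)\,dt\le C\ell$. So the event has probability at least
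$$e^{-CH\ell^2}\,\frac{\prod_{n_h>0}(n_h-1)!}{(n-1)!}\ \ge\ e^{-CH\ell^2}n^{-H}\,\frac{\prod_hn_h!}{n!}\ \ge\ e^{-CH\ell^2}n^{-H}\sup_w\prod_hw_h^{n_h}.$$
The last step holds because multinomial probabilities are at most one.

Given this event, all classes are within distance $\ell$ of the origin at time $1/4$ with probability at least $1/2$. They then make independent normal steps with variances in $[1/4,1]$. The joint law of their positions at the times $t_{l(h)}$ thus dominates $e^{-CH(\ell^2+R^2)}$ times the uniform law in the statement. From those times on the classes evolve as independent trees, and conditioning each to be regular costs a factor of at most $2$. The event therefore contributes at least
$$e^{-CH(\ell^2+R^2)}\,\E\sup_w\prod_jw_{\sigma(j)}f_{\sigma(j)}(y_j)$$
to the joint density. Allocations that induce different partitions give disjoint events, and each partition arises from at most $H^H$ allocations. Summing over $\sigma$ proves the lemma.
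\end{proof}

\subsection{A multiscale decomposition of the true density}

We first modify the tails of $p_0$. Put $R=\ell^{2L}$. Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to one on $\{|x|\le R\}$ and to zero outside $\{|x|\le R+1\}$, whose derivatives are bounded uniformly in $n$. Let $p$ be the density proportional to
$$\exp\big[\chi\log p_0+(1-\chi)\{1+\log L-(1+|x|^2)^{1/(2L)}\}\big].$$
Both $p$ and $p_0$ give mass at most $n^{-3}$ to $\{|x|>R\}$, and $p/p_0=1+O(n^{-3})$ on $\{|x|\le R\}$. It therefore suffices to prove Proposition \ref{evidence} with $p$ in place of $p_0$, for data drawn from $p$.

By \eqref{class} there is a $\Lambda$, equal to a power of $\ell$, such that for every $x$ the function $y\mapsto\log\{p(x+y/\Lambda)/p(x)\}$ has $C^\beta$ norm at most one on the unit ball. Consequently, for all $x$ and $y$,
\begin{equation}
\label{taylor}
p(x+y)\le p(x)e^{1+\Lambda|y|},\qquad|p(x+y)-T_x(y)|\le Cp(x)(\Lambda|y|)^\beta e^{\Lambda|y|},
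\end{equation}
where $T_x$ is the Taylor polynomial of degree less than $\beta$. The second bound also holds with $p(x)$ in place of $T_x(y)$ and $\min(\beta,1)$ in place of $\beta$.

Let $l_0$ be the first level with $r_{l_0}\le1/(\Lambda\ell)$, and $l_1$ the first with $r_{l_1}\le n^{-1/(2\beta+d)}$. Put $b_l=(r_l/r_{l_0})^\beta$. Fix an integer $k_0\ge2$ with $2k_0>\beta$. By \eqref{taylor},
\begin{equation}
\label{smooth}
\phi_v*p\ge\kappa_0\,p,\qquad\phi_v*p^q\le(Cp)^q\qquad(v\le k_0v_{l_0},\ 1\le q\le2\ell),
\end{equation}
for a constant $\kappa_0>0$. Write $K_l$ for convolution with $\phi_{v_l}$, so that $K_{l-1}=K_l^2$. Following the iterated correction of \citet{kruijer10}, define
$$e_l=(I-K_l)^{k_0}p,\qquad u_{l_0}=\sum_{j=0}^{k_0-1}(I-K_{l_0})^jp,\qquad u_l=\sum_{j=1}^{k_0}\binom{k_0}{j}K_l^{j-1}e_l\quad(l>l_0).$$
Then $K_{l_0}u_{l_0}=p-e_{l_0}$ and $K_lu_l=e_{l-1}-e_l$. The operator $(I-K_l)^{k_0}$ annihilates polynomials of degree less than $2k_0$. Hence \eqref{taylor} and \eqref{smooth} give
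\begin{equation}
\label{decomp}
p=e_{l_1}+\sum_{l=l_0}^{l_1}K_lu_l,\qquad|u_{l_0}-p|=o(1)\,p,\qquad|e_l|+|u_l|\le C\ell^{-\beta}b_l\,p\quad(l>l_0),
\end{equation}
uniformly on $\real^d$.

\subsection{Cancelling the fluctuations}

We now set up an auxiliary experiment, to which $\Pr$ and $\E$ refer in the rest of this section. Draw $c$ from $\pi$ conditioned on $[\beta,c_1]$. For each $l\in\{l_0,\dots,l_1\}$ take an independent Poisson process on $\real^d$ with intensity $\gamma=\ell^4r_{l_1}^{-d}$. At each of its points $z$, start an independent regular tree $\tau$ at $(l,z)$, with density $f_\tau$. Give this tree the weight $w_\tau=g_l(z)/\gamma$, where the functions $g_l$ are defined recursively below. Put $g_l=0$ for $l>l_1$.

Let $\nu_l$ be the measure that puts mass $w_\tau m_i$ at the position of each level $l$ fragment $i$ of each tree $\tau$ started at a level at most $l$. With $\nu_{l_0-1}=0$, define the fluctuation created at level $l$ by
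$$Z_l=K_{l+1}(\nu_l-K_l\nu_{l-1}-g_l).$$
Fix a constant $\theta>0$ with $\theta\sum_{l>l_0}b_l\le1/4$. Let $\bar Z_l(x)$ be $Z_l(x)$ clipped to the interval with end points $\pm\theta\kappa_0b_{l+1}p(x)/2$, and set
$$g_{l_0}=u_{l_0}-\theta\,p\sum_{l=l_0+1}^{l_1}b_l,\qquad g_l=u_l+\theta b_l\,\phi_{v_{l_0}-v_l}*p-\bar Z_{l-1}\quad(l_0<l\le l_1).$$
The middle term of $g_l$ is a reserve, taken from level $l_0$, that keeps the weights positive. By \eqref{smooth} and \eqref{decomp},
\begin{equation}
\label{weights}
p/2\le g_{l_0}\le2p,\qquad0\le g_l\le Cb_l\,p .
\end{equation}
Put $\tilde f=\sum_\tau w_\tau f_\tau$. For each $x$, $\tilde f(x)$ is the limit in mean of $K_l\nu_l(x)$. Since $K_l\nu_l=K_{l-1}\nu_{l-1}+K_lg_l+K_{l+1}Z_l$ and the reserves cancel, \eqref{decomp} gives
\begin{equation}
\label{error}
\tilde f-p=-e_{l_1}+\sum_{l_0\le l<l_1}K_{l+1}(Z_l-\bar Z_l)+\sum_{l\ge l_1}K_{l+1}Z_l .
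\end{equation}

\begin{lemma}
\label{feedback}
For every $x$, $\E\{\tilde f(x)-p(x)\}^2\le Cb_{l_1}^2p(x)^2$ and $\Pr\{\tilde f(x)<\kappa p(x)\}\le n^{-3}$.
\end{lemma}

\begin{proof}
Condition on $c$, and write $\|\cdot\|_{(k)}$ for the $L_k$ norm of a random variable. Let $\scG_l$ be generated by the starting points and complete genealogies of the trees started at levels up to $l$, and by their motions up to time $t_l$. Then $g_l$ is $\scG_{l-1}$-measurable.

Given $\scG_{l-1}$, the variable $Z_l(x)$ is a sum of independent centered terms. One term is the compensated Poisson sum of $w_\tau\phi_{v_{l+1}}(x-z)$ over the trees started at level $l$. Each level $l-1$ fragment $i$ of an older tree $\tau$ contributes a term $w_\tau m_i\{y_i-\E(y_i\mid\scG_{l-1})\}$. Here $y_i\in[0,Cr_l^{-d}]$ is the mass-weighted average of $\phi_{v_{l+1}}(x-\cdot)$ over the level $l$ descendants of $i$. Put $T_\tau=\sum_im_i^2y_i^2$ for an older tree, and $T_\tau=\phi_{v_{l+1}}(x-z)^2$ for a new one. Symmetrization, Khintchine's inequality and \eqref{weights} give, for integers $k\ge1$,
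$$\|Z_l(x)\|_{(2k)}\le C\sqrt k\,\|S\|_{(k)}^{1/2},\qquad S=\sum_{j}\ \sum_{\tau\text{ started at }(j,z)}\{b_jp(z)/\gamma\}^2\,T_\tau ,$$
where $l_0\le j\le\min(l,l_1)$. The adaptive weights no longer appear, so $S$ is a sum over a marked Poisson process. For a tree started at $(j,z)$, \eqref{regular} and the bound $y_i^2\le Cr_l^{-d}y_i$ give
$$T_\tau\le Cr_l^{-2d}2^{-c(l-j)},\qquad\E T_\tau\le Cr_l^{-d}2^{-c(l-j)}\phi_{v_j-v_{l+1}}(x-z).$$
Put $h_l=\gamma r_l^d$. By Campbell's formula and \eqref{smooth}, the cumulant of $S$ of order $q\le\ell$ is at most
\begin{equation}
\label{cumulant}
\sum_jh_l\,\big\{Cb_j2^{-c(l-j)/2}p(x)/h_l\big\}^{2q}.
\end{equation}

Suppose $l\le l_1$. Then $h_l\ge\ell^4$, and $b_j2^{-c(l-j)/2}\le b_l$ because $c\ge\beta$. So \eqref{cumulant} is at most $\{C\ell^{-3}b_l^2p(x)^2\}^q$. A set of $\ell$ elements has at most $\ell^\ell$ partitions, whence $\|S\|_{(\ell)}\le C\ell^{-2}b_l^2p(x)^2$. Thus $\|Z_l(x)\|_{(2\ell)}\le C\ell^{-1/2}b_lp(x)$. The clipping level is a constant multiple of $b_lp(x)$, and so
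$$\E\{Z_l(x)-\bar Z_l(x)\}^2\le(C/\ell)^{\ell}p(x)^2\le n^{-2}p(x)^2 .$$
For $l\ge l_1$, \eqref{cumulant} with $q=1$ gives
$$\E Z_l(x)^2\le Cb_{l_1}^2p(x)^2\,2^{-(c-d/2)(l-l_1)} .$$
The square roots of these bounds are summable because $c\ge c_0>d/2$. The first claim follows from \eqref{error}, Minkowski's inequality and \eqref{smooth}.

For the second claim keep only the trees of level $l_0$, whose weight function is not random. Their contribution to $\tilde f(x)$ is a Poisson sum of nonnegative terms with mean $K_{l_0}g_{l_0}(x)\ge\kappa_0p(x)/2$. By Lemma \ref{moments}, $\E f_\tau(x)^2\le Cr_{l_0}^{-d}\phi_{2v_{l_0}}(x-z)$, so its variance is at most $Cp(x)^2/h_{l_0}$. A nonnegative Poisson sum with mean $\mu$ and variance $V$ falls below $\mu/2$ with probability at most $\exp\{-\mu^2/(8V)\}$; this follows from its Laplace transform and $e^{-u}\le1-u+u^2/2$. Here the bound is at most $e^{-\kappa\ell^4}$.
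\end{proof}

\begin{proof}[Proof of Proposition \ref{evidence}]
Let $X_1,\dots,X_n$ be drawn from $p$, independently of the auxiliary experiment. Put $\xi=\tilde f/p-1$. By Lemma \ref{feedback}, $\E\int\xi^2p\le Cb_{l_1}^2$, and with probability tending to one $\tilde f(X_j)\ge\kappa p(X_j)$ for all $j$. On this event,
$$\sum_j\log\frac{\tilde f(X_j)}{\|\tilde f\|_1\,p(X_j)}\ge\sum_j\Big\{\xi(X_j)-\int\xi p\Big\}-C\sum_j\xi(X_j)^2 .$$
Since $nb_{l_1}^2\to\infty$, the right side exceeds $-\ell nb_{l_1}^2$ with probability tending to one, by Chebyshev's and Markov's inequalities.

Let $f^\circ$ be the part of $\tilde f$ that comes from trees started in $\{|z|\le R\}$. By \eqref{weights},
$$\E\sum_j\frac{(\tilde f-f^\circ)(X_j)}{p(X_j)}=n\,\E\|\tilde f-f^\circ\|_1\le Cn^{-2}.$$
The number of these trees has mean at most $C\ell\gamma R^d$. Hence, with probability tending to one, there are at most $H=\ell^2\gamma R^d$ of them, and
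$$\prod_j\frac{f^\circ(X_j)}{\|f^\circ\|_1}\ge\frac12\exp(-\ell nb_{l_1}^2)\prod_jp(X_j).$$
By Fubini's theorem, for data in a set of probability tending to one, these two statements hold with conditional probability at least $1/2$.

Given $c$ and the number of retained trees at each level, these trees are distributed as in Lemma \ref{embed}, and $f^\circ/\|f^\circ\|_1$ is a convex combination of their densities. That lemma now gives
$$\mathfrak m_n\ge\tfrac14\,\pi([\beta,c_1])\exp\{-CH(\ell^2+R^2)-\ell nb_{l_1}^2\}\prod_jp(X_j).$$
Both $H$ and $nb_{l_1}^2$ are at most $n^{d/(2\beta+d)}$ times a power of $\ell$.
\end{proof}

\section{Saturation}
\label{sat}

As in \citet{castillo08}, the lower bound comes from showing that a small ball has too little prior mass. We show that the tree must pass through a state with many fragments of appreciable mass, and that their descendants create fluctuations to which Proposition \ref{anti} applies.

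\begin{proof}[Proof of Theorem \ref{lower}]
Take $\beta=c$ in Proposition \ref{evidence}, and put $M=N\ell^6$ and $\mu=1/(M\ell^3)$. By Lemma \ref{tool} it suffices to show that the event $\|f-p_0\|_1\le\kappa\ell^{-8}M^{-c/d}$ is negligible. Call a fragment \emph{large} if its mass exceeds $\mu$. Let $T$ be the first time at which there are $M$ large fragments.

\emph{The case $T>t_{l_*}$.} The process $\Psi(t)=\sum_i\min(m_i/\mu,1)$ starts at one and changes only when a large fragment splits. A split with ratio $y$ increases it by at most $\min(y/\mu,1)$. By \eqref{disloc}, its compensator $\bar\Psi$ grows at rate at most $2Ma(t)\{1+\log(1/\mu)\}$ before time $T$. So $\bar\Psi(t_{l_*})\le CM\ell^2$ when $T>t_{l_*}$. Since the jumps are at most one, $\exp\{\Psi-(e-1)\bar\Psi\}$ is a supermartingale. Therefore
$$\Pi\{T>t_{l_*},\ \Psi(t_{l_*})\ge1/(2\mu)\}\le\exp(1+CM\ell^2-M\ell^3/2)\le e^{-M}.$$
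If instead $T>t_{l_*}$ and $\Psi(t_{l_*})<1/(2\mu)$, then fewer than $M$ large fragments of level $l_*$ carry more than half the mass. For a tame tree, \eqref{spike} then gives $\|f-p_0\|_1\ge1/4$.

\emph{The case $T\le t_{l_*}$.} Condition on $\scF_T$. Sort the cubes at time $T$ into dyadic ranges by the number of large fragments they contain. This yields integers $k\le M$ and $J$, with $Jk\ge M/\ell^2$, and $J$ cubes that each contain at least $k$ large fragments. Select exactly $k$ in each. Put $\rho=1+\lceil k^{1/d}\rceil$, so that $k\le\rho^d\le3^dk$, and define $T'$ by $1-T'=(1-T)/\rho^2$. Each of the $J$ cubes is the union of $\rho^d$ cubes at time $T'$, which we call subcubes.

For a selected fragment $i$, let $m_{ij}$ be the masses of its descendants at time $T'$, relative to $m_i$, and put $W_i=\rho^{2c}\sum_jm_{ij}^2$. For a subcube $Q$ of the cube containing $x_i$, let
$$\eta_i(Q)=\min(1,1/W_i)\,\rho^{2c}\sum_{j\text{ located in }Q}m_{ij}^2 ,$$
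and put $\eta_i(Q)=0$ for other subcubes. Then $\sum_Q\eta_i(Q)\le1$. Given the genealogy, each descendant of $i$ is normally distributed around $x_i$, with variance between $3(1-T)/4$ and $1-T$. By Lemma \ref{mart}, $\E\min(W_i,1)\ge\kappa$. It follows that $\kappa\rho^{-d}\le\E\eta_i(Q)\le C\rho^{-d}$ for the subcubes of its own cube.

So $\eta(Q)=\sum_i\eta_i(Q)$ has mean in $[\kappa,C]$ and variance at most its mean. By the Paley--Zygmund inequality, $\E\min\{\eta(Q),1\}\ge\kappa_1$ for a constant $\kappa_1>0$. The sum of $\min\{\eta(Q),1\}$ over all $J\rho^d$ subcubes is a function of $Jk$ independent subtrees, and changing one subtree changes it by at most one. By McDiarmid's inequality it is at least $\kappa_1J\rho^d/2$, except with probability $e^{-\kappa Jk}$, which is negligible.

In that case at least $\kappa_1J\rho^d/4\ge N\ell^3$ subcubes have $\eta(Q)\ge\kappa_1/4$. For each of them,
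$$s(Q)^2\ge\mu^2\rho^{-2c}\eta(Q)\ge\kappa\mu^2M^{-2c/d}.$$
Apply Proposition \ref{anti} at time $T'$, with $N\ell$ cubes and $\lambda=\kappa\mu M^{-c/d}\ge n^{-2}$. Outside a negligible event,
$$\|f-p_0\|_1>\kappa N\ell\,\mu M^{-c/d}=\kappa\ell^{-8}M^{-c/d}.\qedhere$$
\end{proof}

\appendix
\section{Appendix: Auxiliary results}

\begin{lemma}
\label{moments}
Fix $c\ge c_0>d/2$. Then $F$ has a density $f$ such that $f^{(t)}(x)\to f(x)$ in mean square for each $x$, and $\E f=\phi_1$. Moreover, with constants depending only on $d$ and $c_0$:
\begin{enumerate}
\item $\var f(x)\le C\phi_2(x)/c$;
\item $\E\|f-\phi_1\|_1^k\le k!\,(C/\sqrt c)^k$ for all integers $k\ge2$;
\item $\var F(Q^+-x)\ge\kappa/c$ for every unit cube $Q$ and every $x\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1-V$ be the time at which particles $1$ and $2$ separate. Then $V$ has density $cv^{c-1}$ on $(0,1)$. For a Brownian motion $B$ put
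$$G(v,x)=\E\phi_v(x-B_{1-v})^2=(4\pi v)^{-d/2}\phi_{1-v/2}(x).$$
Then $\E f^{(t)}(x)^2=\E G(\max(V,1-t),x)$. We have $G(1,x)=\phi_1(x)^2$ and $|\partial_vG|\le Cv^{-d/2-1}\phi_2(x)$. Hence
$$\var f^{(t)}(x)\le C\phi_2(x)\,\E(V^{-d/2}-1)=C\phi_2(x)\,\frac{d}{2c-d}\le C\phi_2(x)/c .$$
The martingale $f^{(t)}(x)$ thus has a mean square limit $f(x)$ that satisfies part 1. Integrating in $x$ gives $\E\|f^{(t)}-f\|_1\to0$. Since $f^{(t)}$ is the density of $\E(F\mid\scF_t)$, the limit $f$ is a density of $F$.

For part 2 it suffices to bound the $L_k$ norm of $\|f-\phi_1\|_1$ by $Ck/\sqrt c$. As $\|f-\phi_1\|_1\le2$, we may assume $c\ge(d+2)^2$ and $k\le\sqrt c$. Let $\|\cdot\|$ be the norm of the Hilbert space $L_2((1+|x|)^{2d}dx)$, so that $\|\cdot\|_1\le C\|\cdot\|$. Let $B_1,\dots,B_H$ be the paths of $H$ particles, and $H_j(u)$ the size of the group of particle $j$ at time $u$. By It\^o's formula,
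$$M_t=\frac1H\sum_{j\le H}\phi_{1-t}(\cdot-B_j(t))-\phi_1,\qquad t<1,$$
is a continuous Hilbert space valued martingale, with scalar quadratic variation
$$[M]_t\le\frac CH\sum_{j\le H}\int_0^t\frac{H_j(u)}{H}\,(1-u)^{-d/2-1}\{1+|B_j(u)|\}^{2d}\,du .$$
The variables $H_j(u)$ and $B_j(u)$ are independent, and $\E\{H_j(u)/H\}^{k/2}\le(1-u)^c+1/H$. Since $c/k\ge d/2+1$, Minkowski's inequality gives
$$\limsup_{H\to\infty}\|[M]_t\|_{(k/2)}\le C\int_0^1(1-u)^{c/k}(1+ku)^d\,du\le C\,\frac kc\Big(1+\frac{k^2}{c}\Big)^d\le\frac{Ck}{c}.$$
For continuous Hilbert space valued martingales and $k\ge2$, the Burkholder--Davis--Gundy inequality bounds the $L_k$ norm of $\|M_t\|$ by $C\sqrt k\,\|[M]_t\|_{(k/2)}^{1/2}$, with $C$ universal \citep{davis76, kallenberg91}. As $H\to\infty$, $M_t\to f^{(t)}-\phi_1$ in $L_1$ almost surely. Apply Fatou's lemma, and then let $t\to1$.

For part 3 put $U=Q^+-x$, and let $B'$ be the first coordinate of a Brownian motion $B$. The set $U$ is a unit cube inside $[0,2]\times[-1,1]^{d-1}$, so $\delta=\E\{1_U(B_1)B_1'\}\ge\kappa$. The variable $\Pr(B_1\in U\mid B_t)$ has covariance $t\delta$ with $B'_t$, so its variance is at least $t\delta^2$. Now $\var F(U)$ is the covariance of the indicators that particles $1$ and $2$ end in $U$. Conditioning on $V$, it is at least $\delta^2\E(1-V)=\delta^2/(c+1)$.
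\end{proof}

\begin{lemma}[\citealp{yurinskii76}]
\label{yur}
Let $\xi_i$ be independent random elements of a separable Banach space, with $\E\|\xi_i\|^k\le k!(Bm_i)^k$ for all $k\ge2$, where $\sum_im_i<\infty$. For a fixed $y$, put $Y=\|y+\sum_i\xi_i\|$. Then, for a universal constant $C$ and all $x>0$,
$$\Pr\Big[|Y-\E Y|>CB\Big\{\Big(x\sum_im_i^2\Big)^{1/2}+x\max_im_i\Big\}\Big]\le2e^{-x}.$$
\end{lemma}

\begin{proof}
The $i$-th difference of the Doob martingale of $Y$ is at most $\|\xi_i\|+\E\|\xi_i\|$ in absolute value. Apply Bernstein's inequality for martingales.
\end{proof}

\begin{lemma}
\label{match}
For a finite measure $\nu$ on a closed cube of side $r$, there is a measure $\nu'$ on that cube, with the same mass and at most $C\ell^d$ atoms, such that $\|\phi_{r^2}*(\nu-\nu')\|_1\le C\nu(\real^d)/n$.
\end{lemma}

\begin{proof}
This is the moment matching argument of \citet{ghosal01}; see \citet{tokdar11} for $d>1$. Rescale to $[0,1]^d$. By Carath\'eodory's theorem, some $\nu'$ with at most $C\ell^d$ atoms has the same moments as $\nu$ up to order $\ell$. In terms of Hermite polynomials, $\phi_1(x-z)=\sum_\alpha z^\alpha\mathrm{He}_\alpha(x)\phi_1(x)/\alpha!$, and $\|\mathrm{He}_\alpha\phi_1\|_1\le(\alpha!)^{1/2}$. The error is thus at most $2\nu(\real^d)\sum_{|\alpha|>\ell}(\alpha!)^{-1/2}\le C\nu(\real^d)e^{-\ell}$.
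\end{proof}

\begin{lemma}
\label{mart}
For fixed $c$, $W_t=(1-t)^{-c}\sum_im_i(t)^2$ is a martingale with mean one, and $\inf_{t<1}\E\min(W_t,1)>0$.
\end{lemma}

\begin{proof}
From \eqref{disloc}, for $q>0$,
$$\E\sum_im_i(t)^{1+q}=(1-t)^{c\Phi(q)},\qquad\Phi(q)=\int_0^1\frac{1-y^q}{1-y}\,dy .$$
As $\Phi(1)=1$, self-similarity shows that $W$ is a martingale. Further, $W_{t_{l+1}}-W_{t_l}=2^{cl}\sum_im_i(t_l)^2(W_i'-1)$, where the $W_i'\in[0,2^c]$ are independent copies of $W_{t_1}$. By the von Bahr--Esseen inequality,
$$\E|W_{t_{l+1}}-W_{t_l}|^{5/4}\le C2^{cl\{5/4-\Phi(3/2)\}}.$$
Since $\Phi(3/2)=8/3-2\log2>5/4$, the martingale is bounded in $L_{5/4}$. Together with $\E W_t=1$, this gives the claim.
\end{proof}

\end{document}
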